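\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\JJ}{\mathbb J}
\newcommand{\dg}{\mathsf d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
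\DeclareMathOperator{\dist}{dist}

\title[Rough solutions and vortex dynamics]{Rough solutions and vortex dynamics for Manton's Chern-Simons-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manton's Chern-Simons-Schr\"odinger equation is the Hamiltonian system generated by the abelian Higgs energy on the plane. Zhao \cite{Zha26b} recently proved that it is globally well-posed in DeTurck gauge for finite-energy data whose Gauss tension field lies in $H^1\cap L^\infty$. We lower this requirement to $H^{-s}$ for any $s<1$. Up to gauge, this covers every finite-energy configuration, as well as data with infinite magnetic energy. Uniqueness holds among weak solutions, and the flow acts continuously on affine Sobolev spaces.

As an application, we prove Manton's conjecture for this equation on $\R^2$. For coupling $\lambda$ near $1$, low-energy solutions follow the reduced Hamiltonian flow on the moduli space of self-dual vortices, with an explicit error, for times up to order $|\lambda-1|^{-1}\log(1/|\lambda-1|)$.
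\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manton \cite{Man97} proposed a conservative first-order evolution for magnetic vortices in the plane. The unknowns are a complex field $\phi$, a real electric potential $A_t$ and a real magnetic potential $A=(A_1,A_2)$. Set $a^\perp=(-a_2,a_1)$ and
\[
D=D_A=\nabla-iA,\quad \Delta_A=D\cdot D,\quad B=\curl A,\quad \rho=\tfrac12(1-|\phi|^2),\quad J=\Im(\overline\phi D\phi).
\]
For a coupling constant $\lambda>0$, we study the \emph{Chern-Simons-Schr\"odinger equation} in the generality of \cite{Zha26b},
\begin{equation}\tag{CSS}\label{CSS}
\partial_tA=\nabla(A_t-B)+J^\perp,\qquad \partial_t\phi=i\Delta_A\phi+i(A_t+\lambda\rho)\phi .
\end{equation}
The \emph{Gauss tension field} $G=\rho-B$ is constant in time, and Manton's original model is the case $G=0$. We write $u=(A,\phi)$. A real function $\chi$ acts on solutions by the gauge transformation
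\[
A_t\mapsto A_t+\partial_t\chi,\qquad u\mapsto\chi\cdot u:=(A+\nabla\chi,e^{i\chi}\phi).
\]
The flow formally conserves the \emph{abelian Higgs energy} and the \emph{degree},
\[
\cE(u)=\tfrac12\int|D\phi|^2+B^2+\lambda\rho^2\,dx,\qquad \deg u=\tfrac1\pi\int\rho B+\Im(\overline{D_1\phi}D_2\phi)\,dx .
\]

\subsection{The Cauchy problem}

As in \cite{Zha26b}, we solve forward in time in the \emph{DeTurck gauge}
\begin{equation}\tag{D}\label{DT}
A_t=\Div A .
\end{equation}
The main theorem of \cite{Zha26b} concerns the space $\mathfrak E$ of configurations with
\begin{equation}\label{zhao}
D\phi,\ \rho\in L^2,\qquad A\in L^4\cap\dot H^1,\qquad G\in H^1\cap L^\infty,
\end{equation}
topologised by these norms of $D\phi$, $A$, $G$ and by the $(L^2+L^\infty)$-norm of $\phi$. For data in $\mathfrak E$ with $\Div A=0$, it gives a global solution which is unique in $C_t\mathfrak E$, depends continuously on the data, and conserves energy and degree. The energy controls $G$ only in $L^2$, so \eqref{zhao} asks for a full derivative more than finite energy provides. We remove this assumption, and continue almost one derivative below the energy.

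\begin{definition}
Let $0\le s<1$. The space $\X_s$ consists of all $u=(A,\phi)\in H^{1-s}_\loc\times H^1_\loc$ on $\R^2$ such that
\[
\mathsf T(u):=(D\phi,\rho,B,\Div A)\in L^2\times L^2\times H^{-s}\times H^{-s}.
\]
We write $[u]_s$ for the norm of $\mathsf T(u)$, and say $u_n\to u$ in $\X_s$ if $u_n\to u$ in $L^2_\loc$ and $\mathsf T(u_n)\to\mathsf T(u)$ in norm. Perturbations of $u$ are measured in
\[
\cH^s_u:=H^{1-s}\times H^1_A,\qquad \cH_u:=\cH^0_u,\qquad\text{where }\ \|\varphi\|_{H^1_A}^2=\|\varphi\|_{L^2}^2+\|D_A\varphi\|_{L^2}^2 .
\]
A \emph{weak solution} on an interval is a distributional solution $(A_t,u)$ of \eqref{CSS}, with $u(t)\in\X_s$, such that on every compact subinterval $I$,
\[
u\in C(I;L^2_\loc),\qquad \sup_{t\in I}\,[u(t)]_s<\infty,\qquad A_t\in L^\infty(I;H^{-s}).
\]
\end{definition}

Every finite-energy configuration in $H^1_\loc$ is gauge equivalent to an element of $\X_0$, because $\Delta$ maps $H^2_\loc$ onto $L^2_\loc$. For $s>0$ the energy may be infinite. However $\rho\in H^s$ by Lemma \ref{lem:prod}, so the degree is defined by duality, and so is the \emph{renormalised energy}
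\[
\cE_\ren(u):=\tfrac12\int|D\phi|^2+(1+\lambda)\rho^2\,dx-\langle G,\rho\rangle .
\]
On $\X_0$ one has $\cE=\cE_\ren+\frac12\|G\|_{L^2}^2$. Our main result is the following.

\begin{theorem}\label{thm:gwp}
Let $\lambda>0$ and $0\le s<1$. The equation \eqref{CSS} in DeTurck gauge is globally well-posed in $\X_s$:
\begin{itemize}
\item \textup{(Existence).} Every $u^\ini\in\X_s$ is the initial value of a solution $u\in C([0,\infty);\X_s)$.
\item \textup{(Uniqueness of weak solutions).} Any weak solution in DeTurck gauge with the same data equals $u$. A weak solution in any other gauge with the same data is a gauge transform of $u$.
\item \textup{(Continuous dependence).} For each $T>0$, the map $u^\ini\mapsto(u,\,u-u^\ini)$ is continuous from $\X_s$ to
\[
C([0,T];\X_s)\times C([0,T];H^{1-s}\times L^2).
\]
\item \textup{(Affine well-posedness).} For each $\mathring u\in\X_s$, the space $\mathring u+\cH^s_{\mathring u}$ is invariant, and $(t,u^\ini)\mapsto u(t)$ is continuous with respect to its norm.
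\item \textup{(Conservation laws).} The quantities $G$, $\cE_\ren$ and $\deg$ are constant in time. If $s=0$, so is $\cE$.
\end{itemize}
\end{theorem}

\begin{remark}
The case $s=0$ implies the main theorem of \cite{Zha26b}. Indeed, $\mathfrak E$ embeds continuously in $\X_0$, the field $G$ does not move, and $H^1\times L^2$ embeds in $(L^4\cap\dot H^1)\times(L^2+L^\infty)$. If $\mathring A\in L^4$ then $\cH_{\mathring u}=H^1\times H^1$, so we also obtain the well-posedness in $\mathring u+H^1$ anticipated in the remark following that theorem.
\end{remark}

\begin{remark}
The space $\X_s$ contains $(A,1)$ for every $A\in H^{1-s}$. When $s>\frac12$, the potential may therefore jump across a circle, so that the magnetic field is a singular measure. The excluded endpoint $s=1$ corresponds to the scale-invariant regularity $A\in L^2$. We do not relax the condition $D\phi\in L^2$.
\end{remark}

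\subsection{Manton's conjecture}

Put $\epsilon=\lambda-1$. Expanding squares gives the identity of Bogomol'nyi \cite{Bog76} on $\X_0$,
\begin{equation}\label{bog}
\cE=\tfrac12\|\cB\|_{L^2}^2+\epsilon V+\pi\deg,\qquad \cB(u):=\bigl((D_1+iD_2)\phi,\ B-\rho\bigr),\qquad V(u):=\tfrac12\int\rho^2\,dx .
\end{equation}
A \emph{vortex} is a solution $v\in\X_0$ of $\cB(v)=0$. The gauge classes of vortices of degree $N\ge0$ form the moduli space $\cM^N\cong\C^N$ \cite{JT80}. The $L^2$ inner product and the rotation $\JJ(a,\varphi)=(a^\perp,i\varphi)$ make it a K\"ahler manifold \cite{Sam92}. Manton's conjecture, see \cite{Man97} and \cite[Section 1.2]{Zha26b}, says that for small $\epsilon$ a low-energy solution follows, in the slow time $\tau=\epsilon t$, the reduced flow
\begin{equation}\tag{M}\label{M}
\partial_\tau q=-\JJ\operatorname{grad}V(q)\qquad\text{on }\cM^N .
\end{equation}
We measure the error by the gauge-invariant quantity
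\[
\dist(u,q):=\inf\bigl\{\|u-v\|_{\cH_v}: v\text{ is a vortex in the class }q\bigr\}.
\]

\begin{theorem}\label{thm:manton}
For each $N\ge0$ there are $c,C>0$ with the following property. Let $u^\ini\in\X_0$ have degree $N$, set $\delta=\|\cB(u^\ini)\|_{L^2}$, and suppose $\delta+|\epsilon|\le c$. Let $u$ be the solution from Theorem \ref{thm:gwp}. Then there is a solution $q:\R\to\cM^N$ of \eqref{M} with $\dist(u^\ini,q(0))\le C\delta$ such that
\begin{equation}\label{manton-bound}
\dist\bigl(u(t),q(\epsilon t)\bigr)\le Ce^{C|\epsilon|t}\bigl(\delta+|\epsilon|+\delta^2t\bigr)
\end{equation}
for every $t\ge0$ at which the right-hand side is at most $1$.
\end{theorem}

\begin{remark}
If $\delta\le|\epsilon|$, the error is $O(|\epsilon|)$ on each bounded interval of slow time. It remains $O(|\epsilon|^{1/2})$ until $t$ is a small multiple of $|\epsilon|^{-1}\log(1/|\epsilon|)$. More generally, the error tends to zero on bounded intervals of slow time whenever $\delta^2=o(|\epsilon|)$. The constants depend only on $N$, so the vortices may coincide or be arbitrarily far apart.
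\end{remark}

\subsection{Background and comparison to earlier work}

\subsubsection*{Well-posedness}
The closest result is that of Zhao \cite{Zha26b}. His proof propagates frequency envelopes by covariant energy and Strichartz estimates. It differentiates the equation, and the assumption on $G$ in \eqref{zhao} is used to control the resulting terms. On closed surfaces, Demoulini \cite{Dem07} constructed global solutions for data in $H^1\times H^2$, and Chen-Song \cite{CS26} proved local well-posedness at higher regularity for a non-abelian generalisation. For the Jackiw-Pi model, where $\phi$ decays at infinity, see \cite{Huh13,Lim18} for the energy space and \cite{LST14} for small rough data. Our proofs use none of these results.

\subsubsection*{Vortex dynamics}
Stuart \cite{Stu94} justified the moduli space approximation for the hyperbolic abelian Higgs equations. For Manton's equation on a closed surface, Demoulini-Stuart \cite{DS09} proved a qualitative adiabatic limit for smooth solutions over times of order $|\epsilon|^{-1}$. On $\R^2$, the reduced flow is analysed in \cite{RS04} and tested numerically in \cite{KS06}. To our knowledge, the only rigorous result on the plane was the orbital stability of $\cM^N$ in \cite{Zha26b}, which does not identify the motion along $\cM^N$. It rests on the quantitative stability of the energy proved by Halavati \cite{Hal24} and sharpened in \cite{Zha26a}.

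\subsection{Overview of the argument}

\subsubsection*{Uniqueness}
Two solutions with the same data have the same $G$, so $G$ cancels from their difference. We compare them in a relative gauge which is Coulomb at high frequencies and temporal at low frequencies. There the difference of the magnetic potentials lies in $H^1$, however rough each potential is. The $L^2$ estimate then loses a single logarithm, and closes by the method of Yudovich \cite{Yud63}. This method was applied to Schr\"odinger equations in \cite{Vla84,Oga90}, and a logarithmic Gronwall argument also underlies the uniqueness proof in \cite{Zha26b}.

\subsubsection*{Existence and continuity}
We regard the initial Gauss tension field as a fixed magnetic impurity, in the sense of \cite{TW14}. Smoothing the Hamiltonian vector field by a covariant resolvent, in the spirit of \cite{BBM72}, gives an ODE with a conserved energy. Compactness yields weak solutions with an energy inequality. Uniqueness in both time directions turns the inequality into an equality, which turns weak continuity into strong continuity. This last scheme is classical for semilinear equations \cite[Section 3.3]{Caz03}.

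\subsubsection*{Vortex dynamics}
We use modulation theory, as in \cite{Stu94}. The linearised Bogomol'nyi equations and the gauge condition form one complex-linear operator $\cD$, and $\cD\cD^*$ is diagonal and positive at a vortex, a fact going back to \cite{Wei79}. The fast part of the flow lies in the range of $\cD^*$, so it moves the modulation parameters only at second order. To keep $\cB$ small for long times, we combine conservation of $\cE$ with conservation of $V$ under \eqref{M}. We borrow this idea from the work of Fr\"ohlich-Gustafson-Jonsson-Sigal \cite{FGJS04} on solitons in external potentials.

\subsection{Outline of the article}
Section \ref{sec:prelim} collects product estimates and basic properties of weak solutions. Sections \ref{sec:unique}, \ref{sec:exist} and \ref{sec:cts} prove uniqueness, existence and continuity, which together give Theorem \ref{thm:gwp}. Section \ref{sec:manton} proves Theorem \ref{thm:manton}.

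\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $\langle f,g\rangle=\Re\int\overline f\cdot g$. Dual spaces, adjoints and gradients refer to this pairing, and $H^{-1}_A$ is the dual of $H^1_A$. For $A\in H^{1-s}_\loc$, the space $H^1_A$ agrees locally with $H^1$, and $C^\infty_c$ is dense in it by truncation and mollification. We use the diamagnetic inequality $|\nabla|\varphi||\le|D\varphi|$ freely. Until Section \ref{sec:manton}, implicit constants may depend on $s$ and $\lambda$.

With $\nabla^\perp=(-\partial_2,\partial_1)$, we have $\Div a^\perp=-\curl a$ and $\curl a^\perp=\Div a$. Plancherel's theorem gives
\begin{equation}\label{divcurl}
\|a\|_{H^{1-s}}\lesssim\|a\|_{H^{-2}}+\|\Div a\|_{H^{-s}}+\|\curl a\|_{H^{-s}} .
\end{equation}
The infinitesimal gauge action is $\dg_uf:=(\nabla f,if\phi)$. On $\X_0$ the energy has gradient $\nabla\cE=-(J+\nabla^\perp B,\ \Delta_A\phi+\lambda\rho\phi)$, so \eqref{CSS} reads
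\begin{equation}\label{ham}
\partial_tu=-\JJ\nabla\cE(u)+\dg_uA_t .
\end{equation}

\subsection{Magnetic Sobolev estimates}
Set $m=m(u):=1+\|D\phi\|_2+\|\rho\|_2$. The next lemma uses the splitting of $\phi$ by amplitude due to G\'erard \cite{Ger06}, which also appears in \cite{Zha26b}.

\begin{lemma}[Product estimates]\label{lem:prod}
Let $u\in\X_s$ and $0<\gamma\le1$. Let $\Phi$ be either $\phi/m$ or an element of the unit ball of $H^1_A$. Then $|\Phi|\le1+g$ for some $g$ with $\|g\|_{H^1}\le1$. With constants depending only on $\gamma$,
\begin{align}
\|f\Phi\|_2&\lesssim\|f\|_{H^\gamma},& \|F\Phi\|_{H^{-\gamma}}&\lesssim\|F\|_2,\label{prod1}\\
\|\overline\Phi\eta\|_{H^{1-\gamma}}&\lesssim\|\eta\|_{H^1_A},& \|U\Phi\|_{H^{-1}_A}&\lesssim\|U\|_{H^{\gamma-1}}.\label{prod2}
\end{align}
Moreover, with $\theta=2s/(1+s)<1$,
\begin{equation}\label{prod3}
\|J\|_{H^{-\gamma}}+\|\rho\|_{H^{1-\gamma}}\lesssim m^2,\qquad \|\rho\|_{H^s}\lesssim m^{1+\theta}.
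\end{equation}
\end{lemma}

\begin{proof}
For $\Phi\in H^1_A$ take $g=|\Phi|$. For $\Phi=\phi/m$ take $g=(|\phi|-1)_+/m$, and note that $(|\phi|-1)_+\le|\rho|$. Since $H^\gamma\subset L^p$ for some $p>2$, and $H^1\subset L^p$ for all $2\le p<\infty$, H\"older's inequality gives the first bound in \eqref{prod1}. The second is its dual. Applying these to $\overline\Phi\eta$ and to $\nabla(\overline\Phi\eta)=\overline{D\Phi}\eta+\overline\Phi D\eta$ gives the first bound in \eqref{prod2}, and again the second is its dual. The first bound in \eqref{prod3} follows from $\overline\phi D\phi=-\nabla\rho+iJ$. The second follows by interpolation between $L^2$ and $H^{(1+s)/2}$.
\end{proof}

Suppose that $m(u_n)$ and $m(u)$ are bounded and $\phi_n\to\phi$ in $L^2_\loc$. Approximating $f$ and $F$ by test functions in \eqref{prod1}, we find
\begin{equation}\label{prodconv}
f_n\to f\text{ in }H^\gamma\ \Longrightarrow\ f_n\phi_n\to f\phi\text{ in }L^2,\qquad F_n\to F\text{ in }L^2\ \Longrightarrow\ F_n\phi_n\to F\phi\text{ in }H^{-\gamma}.
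\end{equation}

\begin{lemma}[Affine spaces]\label{lem:affine}
Let $u\in\X_s$ and $w=(a,\varphi)\in\cH^s_u$.
\begin{enumerate}
\item $H^1_{A+a}=H^1_A$, and the norms differ by a factor at most $C(1+\|a\|_{H^{1-s}})$.
\item $u+w\in\X_s$. Both $\mathsf T(u+w)$ and $\rho(u+w)\in H^s$ are continuous polynomials in $w$.
\item $w_n\to w$ in $\cH^s_u$ if and only if $w_n\to w$ in $H^{1-s}\times L^2$ and $u+w_n\to u+w$ in $\X_s$.
\item $\deg(u+w)=\deg u$.
\item The gauge action $H^2\times(u+\cH_u)\to u+\cH_u$ is smooth. On bounded sets, its derivatives are bounded in terms of $m(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow from Lemma \ref{lem:prod}, \eqref{prodconv} and the formulas
\begin{equation}\label{expand}
D_{A+a}(\phi+\varphi)=D_A\phi+D_A\varphi-ia(\phi+\varphi),\qquad \rho(u+w)=\rho-\Re(\overline\phi\varphi)-\tfrac12|\varphi|^2 .
\end{equation}
By (2), the degree is a continuous polynomial on $u+\cH^s_u$. The derivative of $\pi\deg$ at any point, in a direction $(a,\varphi)\in C_c^\infty$, is
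\[
\int\bigl(\rho\curl a+a\cdot\nabla^\perp\rho\bigr)-\langle B,\Re(\overline\phi\varphi)\rangle+\Im\int\bigl(\overline{D_1\varphi}D_2\phi-\overline{D_2\varphi}D_1\phi\bigr).
\]
For smooth $(A,\phi)$ this vanishes, by integration by parts and $[D_1,D_2]=-iB$. It is continuous in $(A,\phi)\in H^{1-s}_\loc\times H^1_\loc$, so it always vanishes. This proves (4). For (5), note that $H^2$ is a Banach algebra which acts boundedly on $H^1_A$, and that $f\mapsto f\phi$ is bounded from $H^2$ to $H^1_A$ by \eqref{prod1}. It remains to expand $e^{i\chi}-1$ in its power series.
\end{proof}

\subsection{Weak solutions}
Let $I$ be a compact interval and $t_0\in I$. We call $u\in C(I;L^2_\loc)$ an \emph{$M$-bounded path} if it takes values in $\X_s$, has $\partial_tu\in L^\infty(I;H^{-2}_\loc)$, and satisfies
\[
[u(t)]_s\le M\ \text{ for all }t,\qquad \|\partial_tA\|_{H^{-1-s}}+\|\partial_t\phi\|_{H^{-1}_{A(t)}}\le M\ \text{ for almost all }t .
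\]
By Lemma \ref{lem:prod}, every weak solution on $I$ is such a path for some $M$.

\begin{lemma}[Paths stay in an affine space]\label{lem:path}
If $u$ is an $M$-bounded path, then $u-u(t_0)$ is bounded in $\cH^s_{u(t_0)}$ and Lipschitz into $H^{-1-s}\times H^{-1}_{A(t_0)}$. The bounds depend only on $M$ and $|I|$.
\end{lemma}

\begin{proof}
Write $u(t_0)=(A_0,\phi_0)$ and $u-u(t_0)=(a,\varphi)$. Then $a$ is Lipschitz into $H^{-1-s}$, hence bounded in $H^{1-s}$ by \eqref{divcurl}. So the norms of $H^{-1}_{A(t)}$ are uniformly equivalent, and $\varphi$ is Lipschitz into $H^{-1}_{A_0}$. Next, $D_{A_0}\varphi=D_A\phi+ia\phi-D_{A_0}\phi_0$ is bounded in $L^2$ by \eqref{prod1}.

To bound $\varphi$ in $L^2$, let $\omega=e^{-|x|/L}$ with $L\ge1$. Since $\varphi\in L^2+L^\infty$, we have $\omega\varphi\in L^2$. Testing $\varphi$ against truncations of $\omega^2\varphi$ gives
\[
\|\omega\varphi\|_2^2\le\|\varphi\|_{H^{-1}_{A_0}}\|\omega^2\varphi\|_{H^1_{A_0}}\lesssim\|\omega\varphi\|_2+\|D_{A_0}\varphi\|_2 .
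\]
Thus $\|\omega\varphi\|_2\lesssim1$, and we let $L\to\infty$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_n$ be $M$-bounded paths with $u_n(t_0)$ bounded in $L^2_\loc$. Then a subsequence converges in $C(I;L^2_\loc\times H^s_\loc)$ to some $u$ with $[u(t)]_s\le M$. Whenever $t_n\to t$, the following hold for $u_n(t_n)$ and $u(t)$:
\begin{enumerate}
\item $\mathsf T(u_n)\rightharpoonup\mathsf T(u)$, and $\rho_n\rightharpoonup\rho$ in $H^s$;
\item $J_n\to J$ and $\Delta_{A_n}\phi_n\to\Delta_A\phi$ as distributions;
\item $U_n\phi_n\to U\phi$ as distributions, if $U_n\rightharpoonup U$ in $H^{-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{divcurl} applied to cut-offs of $A_n(t_0)$, and by Lemma \ref{lem:path}, $A_n(t)$ is bounded in $H^{1-s}_\loc$. By \eqref{prod1}, $\phi_n(t)$ is then bounded in $H^1_\loc$. The time derivatives are bounded in $H^{-2}_\loc$, so the theorems of Rellich and Arzel\`a-Ascoli give the subsequence. The quantities in (1) are bounded and converge as distributions, which proves (1). In (2) and (3), write $\Delta_A\phi=\Div D\phi-iA\cdot D\phi$. Each product then pairs a weakly convergent factor with one that converges strongly on compact sets.
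\end{proof}

\begin{lemma}\label{lem:weak}
Let $(A_t,u)$ be a weak solution on $I$.
\begin{enumerate}
\item \textup{(Conservation of $G$ and degree).} Both $G$ and $\deg u$ are constant on $I$.
\item \textup{(Gauge covariance).} If $\chi:I\to H^{2-s}$ is real-valued, bounded, and Lipschitz into $H^{-s}$, then $(A_t+\partial_t\chi,\chi\cdot u)$ is a weak solution. We call such $\chi$ \emph{admissible}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curl of the first equation is $\partial_tB=\Div J$. Since $\phi\in L^\infty H^1_\loc$ and $\partial_t\phi\in L^\infty H^{-1}_\loc$, we may pair the second equation with $\eta\phi$ for real $\eta\in C_c^\infty$. This gives $\partial_t\rho=\Div J$, so $\partial_tG=0$. The degree is constant by Lemmas \ref{lem:path} and \ref{lem:affine}(4).

(2) Elements of the algebra $H^{2-s}$ multiply $H^1$ and $H^{-1}$ boundedly, so the spatial terms transform covariantly. The rule $\partial_t(e^{i\chi}\phi)=e^{i\chi}\partial_t\phi+i(\partial_t\chi)e^{i\chi}\phi$ is clear when $\chi$ is mollified in $x$. It passes to the limit because the mollifications of $(\chi,\partial_t\chi)$ converge boundedly in $H^{2-s}\times H^{-s}$ for almost every $t$.
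\end{proof}

\subsection{A parabolic estimate}

\begin{lemma}\label{lem:heat}
Let $0\le\nu\le1$ and $R=(1-\nu\Delta)^{-1}$. The map
\[
f\mapsto\int_0^te^{(t-t')R\Delta}Rf(t')\,dt'
\]
is bounded from $L^\infty([0,T];H^{-3/2})$ to $C([0,T];L^2)$, with norm $O(1+T)$ uniformly in $\nu$.
\end{lemma}

\begin{proof}
Frequencies $|\xi|\le1$ contribute $O(T)$. For dyadic $L\ge1$ put $r_L=(1+\nu L^2)^{-1}$. Frequencies $|\xi|\sim L$ contribute at most a constant times $\int_0^\infty e^{-cr_LL^2t}r_LL^{3/2}\,dt\sim L^{-1/2}$. Each piece is continuous in time, and their sum converges uniformly.
\end{proof}

\section{Difference estimates and uniqueness}\label{sec:unique}

We need uniqueness in both time directions, so we prove it without imposing a gauge.

\begin{theorem}[Uniqueness up to gauge]\label{thm:unique}
Let $(A_t,u)$ and $(A_t',u')$ be weak solutions on a compact interval $I$, with $u(t_0)=u'(t_0)$ for some $t_0\in I$. Then they differ by an admissible gauge transformation $\chi$ with $\chi(t_0)=0$. If both satisfy \eqref{DT}, they coincide for $t\ge t_0$.
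\end{theorem}

In this section constants may depend on the two solutions. Let $P$ be the Fourier projection to $|\xi|\le1$, and $Q=1-P$. By Lemma \ref{lem:path}, the function
\[
\chi=\Delta^{-1}Q\Div(A-A')+\int_{t_0}^tP(A_t-A_t')\,dt'
\]
is admissible. Replace the primed solution by its transform under $\chi$, and set
\[
a=A-A',\qquad a_t=A_t-A_t',\qquad \varphi=\phi-\phi',\qquad r=\rho-\rho' .
\]
The choice of $\chi$ and the equality $G=G'$ give
\begin{equation}\label{relgauge}
Q\Div a=0,\qquad Pa_t=0,\qquad \curl a=r .
\end{equation}
By Lemma \ref{lem:path} and \eqref{relgauge}, $\varphi$ is bounded in $H^1_{A(t_0)}$ and $a$ is bounded in $H^1$. Define
\[
y=\|\varphi\|_2^2+\|Pa\|_2^2,\qquad Z=y^{1/2}+\sup_{\|f\|_{H^1}\le1}\|f\varphi\|_2 .
\]
Since $\partial_t\varphi$ is bounded in $H^{-1}_{A(t_0)}$, the function $y$ is Lipschitz and can be differentiated in the usual way.

\begin{proposition}[Difference estimate]\label{prop:diff}
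For almost every $t\in I$, we have $|\partial_ty|\lesssim Z^2$.
\end{proposition}

\begin{proof}
Put $\sigma=\Im(\overline{\phi'}\varphi)$. By Lemma \ref{lem:prod}, $|\phi|+|\phi'|$ is at most a constant plus a function bounded in $H^1$. Together with $|r|\le(|\phi|+|\phi'|)|\varphi|$ and \eqref{relgauge}, this gives
\begin{equation}\label{diff1}
\|\phi'\varphi\|_2+\|\sigma\|_2+\|r\|_2+\|a\|_{H^1}\lesssim Z .
\end{equation}

We next compare the currents. With $D'=D_{A'}$, the imaginary part of the identity
\[
\nabla(\overline{\phi'}\phi)=\overline{D'\phi'}\,\phi+\overline{\phi'}D\phi+ia\overline{\phi'}\phi
\]
can be rearranged as
\[
J-J'=\nabla\sigma+j,\qquad j:=\Im\bigl(\overline\varphi\,(D\phi+D'\phi')\bigr)-a\Re(\overline{\phi'}\phi).
\]
For a vector field $f$ with $\|f\|_{H^1}\le1$, we have $|\langle f,j\rangle|\lesssim\|f\varphi\|_2+\|f\phi\|_2\|a\phi'\|_2\lesssim Z$. Hence $\|j\|_{H^{-1}}\lesssim Z$. The difference of the equations for the potentials is
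\[
\partial_ta=\nabla(a_t-r)+\nabla^\perp\sigma+j^\perp .
\]
Applying $Q\Div$ and using \eqref{relgauge} gives $a_t=Qr+\Delta^{-1}Q\curl j$. Applying $P$ instead bounds $\partial_tPa$. Therefore
\begin{equation}\label{diff2}
\|a_t\|_2+\|\partial_tPa\|_2\lesssim Z .
\end{equation}

Finally, the difference of the Schr\"odinger equations is
\[
\partial_t\varphi=i(\Delta_A+A_t+\lambda\rho)\varphi+2a\cdot D'\phi'+\bigl(\Div a+i(a_t+\lambda r-|a|^2)\bigr)\phi' .
\]
The first term on the right pairs to zero with $\varphi$. Since $\|a\|_4^2\lesssim\|a\|_{H^1}$, the bounds \eqref{diff1} and \eqref{diff2} yield
\[
\bigl|\partial_t\|\varphi\|_2^2\bigr|\lesssim\|a\varphi\|_2\|D'\phi'\|_2+\|\phi'\varphi\|_2\bigl(\|a\|_{H^1}+\|a_t\|_2+\|r\|_2\bigr)\lesssim Z^2 .
\]
The same bound for $\partial_t\|Pa\|_2^2$ follows from \eqref{diff2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Recall that $\|f\|_p\lesssim\sqrt p\,\|f\|_{H^1(\R^2)}$ uniformly for $2\le p<\infty$; see \cite{Oga90}. For $p\ge4$ and $\|f\|_{H^1}\le1$, H\"older's inequality gives
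\[
\|f\varphi\|_2\le\|f\|_p\|\varphi\|_2^{1-4/p}\|\varphi\|_4^{4/p}\lesssim\sqrt p\,y^{1/2-2/p}.
\]
As $y$ is bounded, Proposition \ref{prop:diff} implies $|\partial_ty|\le C_0\,p\,y^{1-4/p}$, with $C_0$ independent of $p$. Thus $|\partial_t(y+\eta)^{4/p}|\le4C_0$ for each $\eta>0$. Since $y(t_0)=0$,
\[
y(t)\le(4C_0|t-t_0|)^{p/4}.
\]
Letting $p\to\infty$ shows that $y=0$ for $|t-t_0|<1/(4C_0)$, and iteration gives $y=0$ on $I$. Then $Z=0$, so $\varphi$, $a$ and $a_t$ vanish.

If the two original solutions satisfy \eqref{DT}, then $\partial_t\chi=\Delta\chi$ and $\chi(t_0)=0$. Hence $\chi=0$ for $t\ge t_0$.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

\begin{proposition}\label{prop:exist}
Let $u_0\in\X_s$. On each half-line $\pm t\ge0$ there is a weak solution with $u(0)=u_0$ and $\cE_\ren(u(t))\le\cE_\ren(u_0)$ for all $t$. The forward solution can be taken in DeTurck gauge.
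\end{proposition}

We work in the affine space of configurations $u=u_0+(a,\varphi)$ with $(a,\varphi)\in\cH:=H^1\times H^1_{A_0}$. A subscript $0$ refers to the data. On this space, the field $\widetilde B:=B+G_0=\rho_0+\curl a$ lies in $L^2$. Define
\[
\widetilde\cE(u)=\tfrac12\int|D\phi|^2+\widetilde B^2+\lambda\rho^2\,dx-\langle G_0,\rho\rangle .
\]
By Lemma \ref{lem:affine}, this is a continuous polynomial, invariant under $H^2$ gauge transformations. It equals $\cE_\ren(u)$ whenever $G=G_0$. Its gradient is
\[
\nabla\widetilde\cE=-(J+\nabla^\perp\widetilde B,\ F),\qquad F:=\Delta_A\phi+(\lambda\rho-G_0)\phi .
\]

For $0<\nu\le1$ let $R=(1-\nu\Delta)^{-1}$, and let $R_A=(1-\nu\Delta_A)^{-1}$ be defined through the quadratic form on $H^1_A$. The spectral theorem gives
\begin{equation}\label{resolvent}
\|R_A\|_{H^{-1}_A\to H^{-1}_A}\le1,\qquad \|\nu R_A\|_{H^{-1}_A\to H^1_A}\le1,\qquad \|\nu R_A\|_{L^2\to H^1_A}\le\nu^{1/2}.
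\end{equation}
On $\pm t\ge0$ we solve the regularised system
\begin{equation}\label{reg}
\partial_ta=R\bigl(J^\perp-\nabla\widetilde B\pm\nabla\Div a\bigr),\qquad \partial_t\phi=iR_AF\pm i(R\Div a)\phi,\qquad u(0)=u_0 .
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:reg}
The system \eqref{reg} has a $C^1$ solution in $u_0+\cH$ for all $\pm t\ge0$, and it conserves $\widetilde\cE$. On each compact interval it is an $M$-bounded path with $\|a\|_{H^1}\le M$, where $M$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
With $\mathsf R_u=\operatorname{diag}(R,R_A)$, the system is
\[
\partial_tu=-\JJ\mathsf R_u\nabla\widetilde\cE(u)\pm\dg_u(R\Div a).
\]
The operator $1-\nu\Delta_A:H^1_{A_0}\to H^{-1}_{A_0}$ is polynomial in $a$, and its inverse is bounded on bounded sets by \eqref{resolvent} and Lemma \ref{lem:affine}(1). Also $R\Div a\in H^2$. So the vector field takes values in $\cH$ and is Lipschitz on bounded sets, and a solution exists for as long as it stays bounded. The energy $\widetilde\cE$ is conserved, because $\JJ\mathsf R_u$ is skew and $\widetilde\cE$ is gauge invariant.

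By \eqref{prod3}, $|\langle G_0,\rho\rangle|\lesssim m^{1+\theta}$ with $\theta<1$. Conservation of $\widetilde\cE$ therefore bounds $m$ and $\|\widetilde B\|_2$. By Lemma \ref{lem:prod}, it also bounds $\|J\|_{H^{-1/2}}$ and $\|F\|_{H^{-1}_A}$. The function $k=\Div a\mp\widetilde B$ satisfies
\[
\partial_ta=R(J^\perp\pm\nabla k),\qquad \partial_tk=\pm R\Delta k-R(\curl J\pm\Div J),\qquad k(0)=\mp\rho_0 .
\]
Lemma \ref{lem:heat}, with time reversed for the lower sign, bounds $k$ in $L^2$ on compact intervals. Hence $\Div a$ and $\curl a$ are bounded in $L^2$ and $\partial_ta$ is bounded in $H^{-1}$. By \eqref{divcurl}, $a$ is bounded in $H^1$. By \eqref{resolvent} and \eqref{prod2}, $\partial_t\phi$ is bounded in $H^{-1}_A$. None of these bounds depends on $\nu$. Lemma \ref{lem:path} now bounds $\varphi$ in $H^1_{A_0}$, so the solution is global.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
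By Lemma \ref{lem:compact} and a diagonal argument, the solutions $u_n$ of \eqref{reg} converge to a path $u$ along some sequence $\nu_n\to0$. Fix $t$ and $\eta\in C_c^\infty(\R^2)$. We have $R\eta\to\eta$ in every Sobolev space, so $R\Div a_n\rightharpoonup\Div a$ in $L^2$.

For the magnetic resolvent, write $R_{A_n}\eta-\eta=\nu_nR_{A_n}D_{A_n}\cdot D_{A_n}\eta$. For any vector field $\Theta\in C_c^\infty$, \eqref{resolvent} gives
\[
\|R_{A_n}\eta-\eta\|_{H^1_{A_n}}\le\|D_{A_n}\eta-\Theta\|_2+\nu_n^{1/2}\|D_{A_n}\cdot\Theta\|_2\longrightarrow\|D_A\eta-\Theta\|_2 .
\]
Since $\Theta$ is arbitrary, the left-hand side tends to zero. As $F_n$ is bounded in $H^{-1}_{A_n}$, it follows that $\langle R_{A_n}F_n-F_n,\eta\rangle\to0$. By Lemma \ref{lem:compact} and dominated convergence in time, $u$ solves \eqref{reg} with $R$ and $R_A$ replaced by the identity. That system is \eqref{CSS} with
\[
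A_t=\pm\Div a-G_0 ,
\]
so $(A_t,u)$ is a weak solution. Lemma \ref{lem:weak} gives $G=G_0$. By Lemma \ref{lem:compact}(1) and weak lower semicontinuity,
\[
\cE_\ren(u(t))=\widetilde\cE(u(t))\le\widetilde\cE(u_0)=\cE_\ren(u_0).
\]

For the forward solution, set $\chi(t)=\int_0^te^{t'\Delta}(\Div A_0+G_0)\,dt'$. Since $\Div A_0+G_0\in H^{-s}$, the Fourier transform shows that $\chi$ is admissible on compact intervals. It solves $(\partial_t-\Delta)\chi=\Div A-A_t$, so $\chi\cdot u$ is in DeTurck gauge.
\end{proof}

\section{Continuity of the flow map}\label{sec:cts}

\begin{proposition}[Conservation of energy]\label{prop:energy}
Every weak solution conserves $\cE_\ren$.
\end{proposition}

\begin{proof}
Let $t_0,t_1$ be any two times. Proposition \ref{prop:exist} gives a solution which starts from $u(t_0)$ at time $t_0$ and runs towards $t_1$. By Theorem \ref{thm:unique} it is a gauge transform of $u$, so $\cE_\ren(u(t_1))\le\cE_\ren(u(t_0))$. Now exchange $t_0$ and $t_1$.
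\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
We have shown that each datum has a unique global weak solution in DeTurck gauge, and that the conservation laws hold. Let $u_n^\ini\to u^\ini$ in $\X_s$, and write the solutions as $u_n=u_n^\ini+(a_n,\varphi_n)$ and $u=u^\ini+(a,\varphi)$. We claim that whenever $t_n\to t$ in $[0,T]$,
\begin{equation}\label{claim}
u_n(t_n)\to u(t)\ \text{ in }\X_s,\qquad (a_n,\varphi_n)(t_n)\to(a,\varphi)(t)\ \text{ in }H^{1-s}\times L^2 .
\end{equation}
For a constant sequence of data, this is continuity in time. For a general sequence, it then gives uniform convergence on $[0,T]$. The affine statement follows from \eqref{claim} and Lemmas \ref{lem:path} and \ref{lem:affine}(3). It remains to prove \eqref{claim}.

\emph{Step 1: weak convergence.} By \eqref{prod3}, $\rho_n^\ini\rightharpoonup\rho^\ini$ in $H^s$, while $G_n\to G$ in $H^{-s}$. Hence $\cE_\ren(u_n^\ini)\to\cE_\ren(u^\ini)$. The conservation laws and \eqref{prod3} bound $m(u_n(t))$, and therefore $B_n=\rho_n-G_n$ in $H^{-s}$ and $J_n$ in $H^{-1/2}$. In DeTurck gauge, $k=\Div A-B$ satisfies
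\begin{equation}\label{k-eq}
\partial_tA=\nabla k+J^\perp,\qquad(\partial_t-\Delta)k=-\curl J-\Div J .
\end{equation}
By Duhamel's formula and Lemma \ref{lem:heat}, $k_n$ is bounded in $C([0,T];H^{-s})$. So the $u_n$ are $M$-bounded paths with a common $M$. Any limit given by Lemma \ref{lem:compact} is a weak solution in DeTurck gauge with data $u^\ini$, and hence equals $u$. Thus the conclusions of Lemma \ref{lem:compact} hold for the whole sequence.

\emph{Step 2: the covariant quantities.} By Proposition \ref{prop:energy}, $\cE_\ren(u_n(t_n))\to\cE_\ren(u(t))$. Also $\langle G_n,\rho_n(t_n)\rangle\to\langle G,\rho(t)\rangle$. So the Hilbert norm $(\|D\phi\|_2^2+(1+\lambda)\|\rho\|_2^2)^{1/2}$ converges along $u_n(t_n)$. With weak convergence, this shows that $(D_{A_n}\phi_n,\rho_n)(t_n)\to(D\phi,\rho)(t)$ in $L^2$. It follows that $B_n(t_n)\to B(t)$ in $H^{-s}$, and by \eqref{prodconv} that $J_n(t_n)\to J(t)$ in $H^{-1/2}$. As $t_n\to t$ is arbitrary, all these quantities are continuous in time and converge uniformly on $[0,T]$.

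\emph{Step 3: the potential.} By \eqref{k-eq} and Lemma \ref{lem:heat}, $k_n\to k$ in $C([0,T];H^{-s})$, and then $a_n\to a$ in $C([0,T];H^{-2})$. So $\Div A_n\to\Div A$ in $C([0,T];H^{-s})$. By \eqref{divcurl}, $a_n\to a$ in $C([0,T];H^{1-s})$.

\emph{Step 4: the scalar field.} By Lemma \ref{lem:path} and Step 1, $\varphi_n(t_n)\rightharpoonup\varphi(t)$ in $L^2$. Pairing the Schr\"odinger equation with $\varphi_n$ gives
\[
\tfrac12\|\varphi_n(t_n)\|_2^2=\int_0^{t_n}-\langle D_{A_n}\varphi_n,iD_{A_n}\phi_n\rangle+\bigl\langle\Div A_n+\lambda\rho_n,\Im(\overline{\phi_n}\varphi_n)\bigr\rangle\,dt' ,
\]
and the same identity holds for $u$. By Lemma \ref{lem:path} and \eqref{prod2}, $D_{A_n}\varphi_n$ is bounded in $L^2$ and $\Im(\overline{\phi_n}\varphi_n)$ is bounded in $H^s$. At each time, both converge as distributions, hence weakly. The other factor in each pairing converges strongly by Steps 2 and 3. Dominated convergence gives $\|\varphi_n(t_n)\|_2\to\|\varphi(t)\|_2$, which completes the proof of \eqref{claim}.
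\end{proof}

\section{Vortex dynamics near self-dual coupling}\label{sec:manton}

We now take $s=0$ and prove Theorem \ref{thm:manton}. Throughout this section, implicit constants and radii of balls depend only on the degree $N$.

\subsection{The linearised Bogomol'nyi operator}
Identify $a$ with $\alpha=a_1+ia_2$, so that $\JJ$ is multiplication by $i$. Write $\partial_\pm=\partial_1\pm i\partial_2$ and $D_\pm=D_1\pm iD_2$. For $w=(\alpha,\varphi)$, we have $\dg_u^*w=-\Div a+\Im(\overline\phi\varphi)$. Define a complex-linear operator and its adjoint by
\[
\cD_uw=\bigl(D_+\varphi-i\phi\alpha,\ -i\partial_-\alpha+\overline\phi\varphi\bigr),\qquad \cD_u^*(\eta,\zeta)=\bigl(i\overline\phi\eta-i\partial_+\zeta,\ -D_-\eta+\phi\zeta\bigr).
\]
The operator $\cD_u:\cH_u\to L^2$ is bounded, and $\|\cD_{u+z}-\cD_u\|\lesssim\|z\|_{\cH_u}$. Since $\partial_-\alpha=\Div a+i\curl a$, the formulas \eqref{expand} give
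\begin{equation}\label{taylor}
\cB(u+w)+(0,i\,\dg_u^*w)=\cB(u)+\cD_uw+\mathcal Q(w),\qquad \mathcal Q(w):=\bigl(-i\alpha\varphi,\tfrac12|\varphi|^2\bigr).
\end{equation}
The second component of $\cB$ is real, so \eqref{bog}, \eqref{taylor} and Lemma \ref{lem:affine}(4) give $\nabla\cE=\cD_u^*\cB+\epsilon\nabla V$. Also $\dg_uf=\cD_u^*(0,if)$ for real $f$. Thus \eqref{ham} becomes
\begin{equation}\label{selfdual}
\partial_tu=\cD_u^*\xi-i\epsilon\nabla V(u),\qquad \xi:=-i\cB(u)+(0,iA_t).
\end{equation}
Let $K_u$ be the kernel of $\cD_u$ in $L^2$, with the $L^2$ norm, and let $\Pi_u$ be the orthogonal projection onto it.

\begin{lemma}[Uniform invertibility]\label{lem:invert}
Let $u\in\X_0$ have degree $N$, with $\|\cB(u)\|_2$ sufficiently small. Then $K_u\subset\cH_u$, and
\[
(\Pi_u,\cD_u):\cH_u\to K_u\times L^2,\qquad \dg_u^*\dg_u=-\Delta+|\phi|^2:H^2\to L^2
\]
are isomorphisms. These maps and their inverses have norm $O(1)$.
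\end{lemma}

\begin{proof}
By \eqref{bog} with $\lambda=1$, the $L^2$ norms of $D\phi$, $B$ and $\rho$ are $O(1)$. We shall use $|\phi|^2=1-2\rho$, Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla|f|\|_2$, and the identity $\|D_\pm\varphi\|_2^2=\|D\varphi\|_2^2\mp\int B|\varphi|^2$ on $H^1_A$.

First, $\|\zeta\|_2^2=\|\phi\zeta\|_2^2+2\int\rho|\zeta|^2\le\|\phi\zeta\|_2^2+C\|\zeta\|_2\|\nabla\zeta\|_2$. Hence
\begin{equation}\label{mass}
\|\zeta\|_{H^1}^2\lesssim\|\nabla\zeta\|_2^2+\|\phi\zeta\|_2^2 .
\end{equation}
Since $\|\rho\zeta\|_2\lesssim\|\zeta\|_\infty\lesssim\|\zeta\|_2^{1/2}\|\zeta\|_{H^2}^{1/2}$, the Kato-Rellich theorem and \eqref{mass} give the claim for $-\Delta+|\phi|^2$.

Next, for $(\eta,\zeta)\in H^1_A\times H^1$, integration by parts gives
\[
\|\cD_u^*(\eta,\zeta)\|_2^2=\int|D\eta|^2+\tfrac12(1+|\phi|^2)|\eta|^2+|\nabla\zeta|^2+|\phi\zeta|^2+(B-\rho)|\eta|^2+2\Re(\overline\eta\zeta D_+\phi)\,dx .
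\]
The last two terms are $O(\|\cB(u)\|_2\|(\eta,\zeta)\|_4^2)$. By \eqref{mass} they can be absorbed, so
\begin{equation}\label{coercive}
\|(\eta,\zeta)\|_{H^1_A\times H^1}\lesssim\|\cD_u^*(\eta,\zeta)\|_2 .
\end{equation}

We also claim that if $w$ and $\cD_uw$ lie in $L^2$, then
\begin{equation}\label{elliptic}
\|w\|_{\cH_u}\lesssim\|w\|_2+\|\cD_uw\|_2 .
\end{equation}
The coefficients $A,\phi$ lie in every $L^p_\loc$ with $p<\infty$. Elliptic regularity for $\partial_\pm$ gives $w\in W^{1,3/2}_\loc\subset L^6_\loc$, and then $w\in H^1_\loc$. Using cut-offs, we may therefore assume that $w\in H^1$ has compact support. In that case
\[
\|\nabla\alpha\|_2^2+\|D\varphi\|_2^2\le2\|\cD_uw\|_2^2+\int(2|\phi|^2+|B|)|w|^2\le2\|\cD_uw\|_2^2+C\|w\|_2\|w\|_{\cH_u},
\]
which proves \eqref{elliptic}. In particular, the norms of $L^2$ and $\cH_u$ are equivalent on $K_u$.

Given $f\in L^2$, the Lax-Milgram lemma and \eqref{coercive} provide $w=\cD_u^*(\eta,\zeta)$ with $\cD_uw=f$ and $\|w\|_2\lesssim\|f\|_2$. This $w$ is orthogonal to $K_u$, and $\|w\|_{\cH_u}\lesssim\|f\|_2$ by \eqref{elliptic}. Thus $(\kappa,f)\mapsto\kappa+w$ is the required inverse.
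\end{proof}

By the inverse function theorem, the quadratic map
\[
\Psi_u(w):=\bigl(\Pi_uw,\ \cD_uw+\mathcal Q(w)\bigr)
\]
is a bi-Lipschitz diffeomorphism from a ball about $0$ in $\cH_u$ onto a set containing a ball about $0$ in $K_u\times L^2$. The radii and the bounds on derivatives depend only on $N$. A first consequence is a covariant form of the known stability estimate of \cite{Hal24,Zha26a}.

\begin{corollary}\label{cor:stable}
For $u$ as in Lemma \ref{lem:invert}, with $\|\cB(u)\|_2$ sufficiently small, there is $q\in\cM^N$ with $\dist(u,q)\lesssim\|\cB(u)\|_2$.
\end{corollary}

\begin{proof}
By \eqref{taylor}, $v=u+\Psi_u^{-1}(0,-\cB(u))$ is a vortex. By Lemma \ref{lem:affine}, it has degree $N$ and the norms of $\cH_u$ and $\cH_v$ are comparable.
\end{proof}

\subsection{Coordinates near a vortex}
Let $v$ be a vortex. Taking adjoints in Lemma \ref{lem:invert} gives $\cH_v^*=K_v\oplus\cD_v^*L^2$, and $\Pi_v$ extends to the projection onto the first summand. By \eqref{taylor}, $K_v$ consists of the solutions of the linearised vortex equations which are orthogonal to the gauge orbit. This is the tangent space of $\cM^N$, and its $L^2$ metric and complex structure define the K\"ahler structure. So \eqref{M} means that $q$ is locally represented by a $C^1$ curve $v(\tau)$ of vortices in an affine space, with
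\begin{equation}\label{lift}
\Pi_v\bigl(\partial_\tau v+i\nabla V(v)\bigr)=0 .
\end{equation}
This description is all that we use about $\cM^N$. Since $\Pi_v\dg_v=0$, it is invariant under $\tau$-dependent gauge transformations.

Fix a vortex $v_*=(A_*,\phi_*)$ of degree $N$, and abbreviate $\cH=\cH_{v_*}$, $K=K_{v_*}$, $\Pi=\Pi_{v_*}$, $\dg=\dg_{v_*}$. We say that $u\in v_*+\cH$ is \emph{in the slice} if $\dg^*(u-v_*)=0$.

\begin{lemma}[Gauge fixing]\label{lem:slice}
On a ball about $v_*$ in $v_*+\cH$ there is a smooth map $u\mapsto\chi(u)\in H^2$, vanishing on the slice, such that $S(u):=\chi(u)\cdot u$ is in the slice. For $u,u'$ in this ball and real $f\in L^2$,
\[
\|S(u)-v_*\|_\cH\lesssim\|u-v_*\|_\cH,\qquad \|f\|_2\lesssim\|\dg^*\dg_uf\|_{H^{-2}},\qquad \|\chi(u)-\chi(u')\|_2\lesssim\|u-u'\|_{\cH^*}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:affine}(5) and \ref{lem:invert}, the implicit function theorem applies to the equation $\dg^*(\chi\cdot u-v_*)=0$. This gives $\chi(u)$ and the first bound. The operator $\dg^*\dg_u=-\Delta+\Re(\overline{\phi_*}\phi)$ differs from $\dg^*\dg$ by a potential which is small in $L^2$. So it is an isomorphism $H^2\to L^2$. Being symmetric, it is also an isomorphism $L^2\to H^{-2}$, which is the second bound.

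Differentiating the equation for $\chi(u)$ in a direction $w=(\alpha,\varphi)$ gives
\[
\dg^*\dg_{S(u)}\bigl(\chi'(u)w\bigr)=-\dg^*(\alpha,e^{i\chi(u)}\varphi).
\]
Multiplication by $e^{i\chi(u)}$ is bounded on $H^{-1}_{A_*}$, and $\dg^*:\cH^*\to H^{-2}$ is bounded. On a smaller ball we therefore have $\|\chi'(u)w\|_2\lesssim\|w\|_{\cH^*}$. Integrating along a segment gives the third bound.
\end{proof}

\begin{lemma}[The reduced flow in a chart]\label{lem:chart}
For $\kappa$ in a ball about $0$ in $K$, put $v(\kappa)=v_*+\Psi_{v_*}^{-1}(\kappa,0)$. Each $v(\kappa)$ is a vortex in the slice, and the following hold.
\begin{enumerate}
\item If $u$ is in the slice and close to $v_*$, and $\kappa=\Pi(u-v_*)$, then $\|u-v(\kappa)\|_\cH\lesssim\|\cB(u)\|_2$.
\item There are real-linear maps $\Lambda(\kappa):\cH^*\to K$ with $\Lambda(\kappa)v'(\kappa)=\mathrm{id}$ and $\ker\Lambda(\kappa)=\cD_{v(\kappa)}^*L^2$.
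\item In the coordinate $\kappa$, equation \eqref{M} reads $\partial_\tau\kappa=X(\kappa):=-\Lambda(\kappa)\,i\nabla V(v(\kappa))$.
\item The function $W(\kappa):=V(v(\kappa))$ satisfies $W'(\kappa)X(\kappa)=0$.
\end{enumerate}
The maps $v-v_*$, $\Lambda$, $X$ and $W$ are smooth, with $C^1$ norms $O(1)$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $v(\kappa)$ is a vortex in the slice, and $\Psi_{v_*}(u-v_*)=(\kappa,\cB(u))$ for $u$ in the slice. This proves (1).

Consider the map $K\times L^2\to\cH^*$ given by $(\beta,\xi)\mapsto v'(\kappa)\beta+\cD_{v(\kappa)}^*\xi$. At $\kappa=0$ it is the adjoint of $(\Pi,\cD_{v_*})$, so it is invertible for small $\kappa$. Let $\Lambda(\kappa)$ be the first component of its inverse. This proves (2). The smoothness and the bounds follow, since $V$ is a polynomial on $v_*+\cH$.

By (2), $\Lambda(\kappa)$ and $\Pi_{v(\kappa)}$ have the same kernel. So for a curve $v(\kappa(\tau))$, equation \eqref{lift} is equivalent to $\partial_\tau\kappa=X(\kappa)$. By (1), the map $S$ brings any $C^1$ curve of vortices near $v_*$ to this form. This proves (3).

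For (4), let $v=v(\kappa)$ and $n=v'(\kappa)X(\kappa)$. By Lemma \ref{lem:invert}, there is a real $f\in H^2$ with $\dg_v^*(n-\dg_vf)=0$. Both $n$ and $\dg_vf$ are tangent to curves of vortices, so $n-\dg_vf\in K_v$ by \eqref{taylor}. Hence $n-\dg_vf=\Pi_vn=-i\Pi_v\nabla V$. As $V$ is gauge invariant,
\[
W'(\kappa)X(\kappa)=\langle\nabla V,n-\dg_vf\rangle=-\langle\Pi_v\nabla V,i\Pi_v\nabla V\rangle=0 .\qedhere
\]
\end{proof}

The radius of the chart and the bound on $X$ do not depend on $v_*$. Hence \eqref{M} has a unique global solution through each point of $\cM^N$.

\subsection{Modulation estimates}
Let $u$ be a solution of degree $N$ from Theorem \ref{thm:gwp} with $s=0$, and let $q$ solve \eqref{M}. Set
\[
\ell(t)=\dist\bigl(u(t),q(\epsilon t)\bigr),\qquad b(t)=\|\cB(u(t))\|_2+|\epsilon| .
\]

\begin{proposition}[One step in slow time]\label{prop:step}
There are $\tau_0,c_1\in(0,1]$ and $C_1\ge1$ such that the following holds. If $t_0,T\ge0$ satisfy
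\[
|\epsilon|T\le\tau_0,\qquad \mu:=\ell(t_0)+b(t_0)+b(t_0)^2T\le c_1,
\]
then $b(t)\le C_1b(t_0)$ and $\ell(t)\le C_1\mu$ for all $t\in[t_0,t_0+T]$.
\end{proposition}

\begin{proof}
We may assume $t_0=0$. Fix any $\mu'\in(\mu,2c_1]$, and choose a vortex $v_*$ in the class $q(0)$ with $\|u(0)-v_*\|_\cH\le\mu'$. Let $r_0$ be small compared with the radii in Lemmas \ref{lem:slice} and \ref{lem:chart}. Let $r_1\le r_0$ be such that $S$ maps the ball of radius $2r_1$ about $v_*$ into the ball of radius $r_0$. Let $\kappa_*$ solve $\partial_\tau\kappa_*=X(\kappa_*)$ with $\kappa_*(0)=0$, so that $v(\kappa_*(\tau))$ represents $q(\tau)$. Choose $\tau_0$ so that
\begin{equation}\label{tau0}
\|v(\kappa_*(\tau))-v_*\|_\cH\le r_1/2\qquad\text{for }|\tau|\le\tau_0 .
\end{equation}

In Steps 1--3 we assume the following on an interval $[0,T']\subset[0,T]$:
\begin{quote}
$(\star)$ Some admissible gauge transform of the solution starts at $S(u(0))$, is continuous in $v_*+\cH$, lies in the slice, and stays within $r_0$ of $v_*$.
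\end{quote}
In those steps, $(A_t,u)$ denotes this transform. The quantities $b$ and $\ell$ are unaffected.

\emph{Step 1: the velocity.} By Lemma \ref{lem:path}, $u$ is Lipschitz into $\cH^*$, and the slice condition gives $\dg^*\partial_tu=0$. Applying $\dg^*$ to \eqref{ham}, we get $\dg^*\dg_uA_t=\dg^*i\nabla\cE(u)$. Since $\nabla\cE=\cD_u^*\cB+\epsilon\nabla V$ is $O(b)$ in $\cH^*$, Lemma \ref{lem:slice} gives $\|A_t\|_2\lesssim b$. Hence in \eqref{selfdual},
\[
\|\xi\|_2+\|\partial_tu\|_{\cH^*}\lesssim b .
\]

\emph{Step 2: the modulation equation.} Set
\[
\kappa=\Pi(u-v_*),\qquad z=u-v(\kappa),\qquad \widetilde\kappa=\kappa+\Lambda(\kappa)z .
\]
By Step 1 and Lemma \ref{lem:chart}(1), $|\partial_t\kappa|+\|z\|_\cH+|\widetilde\kappa-\kappa|\lesssim b$. Also $|\widetilde\kappa|\lesssim\|u-v_*\|_\cH$, so $\widetilde\kappa$ stays in the chart. The function $\widetilde\kappa$ is Lipschitz. Since $\Lambda v'=\mathrm{id}$, for almost every $t$,
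\[
\partial_t\widetilde\kappa=\Lambda(\kappa)\partial_tu+\bigl(\Lambda'(\kappa)\partial_t\kappa\bigr)z=\Lambda(\kappa)\partial_tu+O(b^2).
\]
Now insert \eqref{selfdual} and use $\Lambda(\kappa)\cD_{v(\kappa)}^*=0$. This gives
\[
\Lambda(\kappa)\partial_tu=\epsilon X(\kappa)+\Lambda(\kappa)\bigl(\cD_u^*-\cD_{v(\kappa)}^*\bigr)\xi-\epsilon\Lambda(\kappa)\,i\bigl(\nabla V(u)-\nabla V(v(\kappa))\bigr).
\]
Each of the last two terms is $O(b\|z\|_\cH)$. As $|\epsilon|\le b$, we conclude that
\begin{equation}\label{modulation}
\partial_t\widetilde\kappa=\epsilon X(\widetilde\kappa)+O(b^2),\qquad \|u-v(\widetilde\kappa)\|_\cH\lesssim b .
\end{equation}

\emph{Step 3: the energy estimate.} By \eqref{modulation} and Lemma \ref{lem:chart}(4), we have $|\partial_tW(\widetilde\kappa)|\lesssim b^2$ and $|V(u)-W(\widetilde\kappa)|\lesssim b$. By \eqref{bog} and Theorem \ref{thm:gwp}, $\frac12\|\cB(u)\|_2^2+\epsilon V(u)$ is constant. Therefore
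\[
b(t)^2\lesssim b(0)^2+|\epsilon|\Bigl(b(t)+b(0)+\int_0^tb^2\,dt'\Bigr).
\]
Since $|\epsilon|\le b(0)$, Young's inequality absorbs the term $|\epsilon|b(t)$. Since $|\epsilon|T\le1$, Gronwall's inequality then gives $b(t)\lesssim b(0)$. A second application of Gronwall's inequality, to \eqref{modulation}, gives
\[
|\widetilde\kappa(t)-\kappa_*(\epsilon t)|\lesssim|\widetilde\kappa(0)|+b(0)^2T\lesssim\mu' .
\]
Altogether, on $[0,T']$,
\begin{equation}\label{apriori}
b(t)\lesssim b(0),\qquad \|u(t)-v(\kappa_*(\epsilon t))\|_\cH\lesssim\mu' .
\end{equation}
If $c_1$ is small, \eqref{tau0} and \eqref{apriori} show that the transform stays within $r_1$ of $v_*$.

\emph{Step 4: continuation.} We return to the original solution $u$ and verify $(\star)$ on $[0,T]$. By Theorem \ref{thm:gwp}, the quantity $\|u(t)-u(t')\|_{\cH_{u(t')}}$ tends to zero as $|t-t'|\to0$, uniformly on $[0,T]$. It is invariant under time-independent gauge transformations. By Lemma \ref{lem:affine}(1), there is thus $h>0$ such that for every real $\chi_0\in H^2$ and $t,t'\in[0,T]$,
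\[
\|\chi_0\cdot u(t')-v_*\|_\cH\le r_1,\quad |t-t'|\le h\qquad\Longrightarrow\qquad\|\chi_0\cdot u(t)-v_*\|_\cH\le2r_1 .
\]
In this situation, the gauge function $\chi_0+\chi(\chi_0\cdot u(t))$ places the solution in the slice and within $r_0$ of $v_*$ for $t\in[t',t'+h]\cap[0,T]$. It is continuous into $H^2$, and Lipschitz into $L^2$ by Lemmas \ref{lem:path} and \ref{lem:slice}, so it is admissible. If $\chi_0\cdot u(t')$ is already in the slice, it equals $\chi_0$ at $t=t'$.

Taking $t'=0$ and $\chi_0=0$ gives $(\star)$ up to time $\min(h,T)$. If $(\star)$ holds on $[0,T']$, Step 3 allows us to take $t'=T'$, with $\chi_0$ the gauge function at that time, and so to extend $(\star)$ by $h$. After finitely many steps, $(\star)$ and \eqref{apriori} hold on $[0,T]$. Hence $\ell(t)\lesssim\mu'$, and we let $\mu'$ decrease to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manton}]
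By Corollary \ref{cor:stable}, we can choose $q(0)$ with $\ell(0)\lesssim\delta$. Let $q$ be the corresponding solution of \eqref{M}. Fix $t\ge0$, and put
\[
n=\lfloor|\epsilon|t/\tau_0\rfloor+1,\qquad T=t/n,\qquad \mu_j=\ell(jT)+b(jT)+b(jT)^2T .
\]
Then $|\epsilon|T\le\tau_0$, so $\mu_0\lesssim\delta+|\epsilon|+\delta^2t$. If $C$ is large enough in terms of $N$,
\[
(3C_1^2)^n\mu_0\le c_1\cdot Ce^{C|\epsilon|t}\bigl(\delta+|\epsilon|+\delta^2t\bigr).
\]
When the right-hand side of \eqref{manton-bound} is at most $1$, this quantity is at most $c_1$. Proposition \ref{prop:step} gives $\mu_{j+1}\le3C_1^2\mu_j$ whenever $\mu_j\le c_1$. By induction, $\mu_j\le(3C_1^2)^j\mu_0$ for all $j\le n$. Since $\ell(t)\le\mu_n$, this proves \eqref{manton-bound}.
\end{proof}

\end{document}
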